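# Guaranteed Real-space Readout from Momentum-space Single-shot Images of Ultracold Atoms via Exchange Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-of-flight images record the momenta of ultracold atoms but lose the Fourier phase that encodes their positions. Neural networks have recovered real-space densities from such images within a simulated family of double wells. Here, we prove that this readout is possible without training data and for traps of unknown shape. For $N\ge4$ bosons in one dimension, every nonzero contact interaction, and every asymptotically harmonic trap, the momentum-space images of the ground state determine the coupling, the trap, and the wavefunction, up to translation and reflection. The phase is carried by the exchange interference of two fast atom pairs. The interaction is essential, since the statement is false for the ideal gas. For the tilted double well, one estimator yields densities of all orders from polynomially many images. For almost all parameters, it converges at the best rate that any measurement allows.

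---

A cold-atom quantum simulator is read out one image at a time. Each image is a random sample of the positions of all atoms or, after a time of flight, of their momenta. The two kinds of image call for different experimental setups, so it matters whether one can replace the other.

For a bosonic ground state, one direction is settled by positivity: the wavefunction is the square root of the distribution of in-situ images. The opposite direction is a phase retrieval problem, because momentum-space images sample only the modulus of the Fourier transform. In one dimension, such problems have many spurious solutions, even for nonnegative signals [1,2]. In several dimensions, uniqueness holds for generic discrete signals [3], but this does not decide the question for a given ground state.

Lode *et al.* [4] trained artificial neural networks on simulated images of bosons in a tilted double well. They obtained accurate one- and two-body densities in both directions, with larger errors when going from momentum space to real space. Their evidence is numerical and is confined to the five-parameter family used for training. Other approaches retrieve the phase of a single condensate orbital [5–7], rely on a calibrated equation of state [8], or enlarge the data set with several expansion times [9,10] or joint phase-space imaging [11]. Hohenberg–Kohn theorems determine the Hamiltonian, but from real-space densities [12,13]. To our knowledge, it has not been shown that momentum-space images alone determine a correlated continuum gas in an unknown trap.

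In this Letter, we prove that they do, at every interaction strength other than zero. The proof gives an explicit inversion. We then derive guarantees for a finite number of images. Complete proofs are in the Supplementary Material.

We consider $N$ bosons with the Hamiltonian

$$
H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j),\tag{1}
$$

where $g$ may have either sign. We call a trap *admissible* if

$$
V(x)=\tfrac12\omega^2(x-x_0)^2+v(x),\qquad \omega>0,\tag{2}
$$

with $v$ bounded, $v'$ Lipschitz continuous, and $v'(x)\to0$ as $|x|\to\infty$. Any smooth shape on any finite interval is allowed. None of $\omega$, $x_0$, $v$, or $g$ is assumed known. The double wells of Ref. [4], $V=\frac12x^2+he^{-x^2/\sigma^2}+\alpha x$, are admissible.

Let $\Psi(X)$, with $X=(x_1,\dots,x_N)$, be the normalized positive ground state. As in Ref. [4], a momentum-space image is a sample $K=(k_1,\dots,k_N)$ from

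$$
P(K)=(2\pi)^{-N}|\hat\Psi(K)|^2,\qquad \hat\Psi(K)=\int e^{-iK\cdot X}\Psi(X)\,dX .
$$

Translating or reflecting the trap leaves $P$ unchanged. Our main result is that nothing else is lost.

**Theorem 1.** *Let $N\ge4$, let $V$ and $\tilde V$ be admissible, and let $g\neq0$. Suppose that the ground states for $(V,g)$ and $(\tilde V,\tilde g)$ have the same distribution $P$. Then, for some shift $\tau$ and one choice of sign,*

$$
\tilde g=g,\qquad \tilde V(x)=V(\pm x+\tau)+\mathrm{const},\qquad \tilde\Psi(X)=\Psi(\pm x_1+\tau,\dots,\pm x_N+\tau).
$$

The reconstruction passes through the amplitude for finding $N-2$ atoms at $x$ and two atoms at $y$,

$$
B=\Psi(x,\dots,x,y,y),\qquad \hat B(a,b)=\iint e^{-i(ax+by)}B\,dx\,dy .
$$

We also regard $B$ as a function of the center of mass $R=[(N-2)x+2y]/N$ and the separation $r=x-y$.

The first step extracts relative phases. A contact interaction produces pairs of atoms with large opposite momenta, which underlie Tan's tail [14,15]. When four atoms have momenta near $(q,-q,q,-q)$, they can be paired in two indistinguishable ways. The two amplitudes interfere, as in the Hanbury Brown–Twiss effect [16]. Take

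$$
K=\Big(q+\textstyle\sum_{j\ge5}q_j,\;\, a-q,\;\, b-c+q,\;\, c-q,\;\, -q_5,\dots,-q_N\Big),
$$

and send first $q$, and then $q_5,\dots,q_N$ in turn, to infinity. We show in Sec. S2 that

$$
\lim\,(q^2q_5\cdots q_N)^4\,|\hat\Psi(K)|^2=g^{2N-4}\,[(N-3)!]^2\,\big|\hat B(a,b)+\hat B(c,a+b-c)\big|^2 .\tag{3}
$$

Up to a reflection, this fixes all relative phases of $\hat B$ at a common total momentum $s=a+b$.

The second step fixes the one phase that remains for each $s$. When the two clusters are far apart, their center of mass feels only the harmonic part of the trap. With $x_0=0$, we show in Sec. S3 that

$$
\lim_{r\to\infty}\frac{\int e^{-isR}B(R,r)\,dR}{\int B(R,r)\,dR}=e^{-s^2/(2N\omega)} .\tag{4}
$$

This Gaussian has no zeros, so it serves as a reference wave. It determines $B$ up to a constant factor.

The third step reads the Hamiltonian off $B$. With $S=e^{-(N-2)g|r|}B$, we find in Sec. S4 that

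$$
g=\frac{\partial_r\ln B(R,0^+)}{N-2},\qquad
V(R)=\mathrm{const}+\frac1{2S}\left[\frac{\partial_R^2S}{N^2}+\frac{N-1}{2(N-2)}\,\partial_r^2S\right]_{r=0}.\tag{5}
$$

The signal in Eq. (3) vanishes at $g=0$, and uniqueness then fails (Sec. S5).

**Theorem 2.** *There are two admissible traps, one symmetric and one asymmetric, whose ideal gases have the same $P$ for every $N$. At fixed $N$ and weak coupling, telling them apart from momentum-space images requires at least of order $g^{-2}$ images.*

We now turn to a finite number $N_s$ of images $K^{(1)},\dots,K^{(N_s)}$, each with its atoms labeled in random order. For candidate parameters $\theta$, define

$$
G_{\rm data}(Y)=\frac1{N_s}\sum_{m=1}^{N_s}e^{iY\cdot K^{(m)}},\qquad G_\theta(Y)=\int\Psi_\theta(X)\Psi_\theta(X+Y)\,dX .
$$

We use a minimum-distance estimator of the standard kind [17],

$$
\hat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta}\|G_\theta-G_{\rm data}\|_*,\tag{6}
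$$

where $\|\cdot\|_*$ is the $L^2$ norm with respect to the standard Gaussian measure on $\mathbb R^N$. We measure its error by $\Delta=\|\Psi_{\hat\theta}-\Psi_\theta\|_2$. Every normalized $n$-body density matrix then has error at most $2\Delta$ in trace norm, and every normalized $n$-body density has error at most $2\Delta$ in $L^1$.

We consider two candidate sets.

- The set $\Theta_\Lambda$, for any $\Lambda\ge1$, is infinite-dimensional. It contains all systems with $x_0=0$, $\Lambda^{-1}\le\omega,|g|\le\Lambda$, $|v|,|v''|\le\Lambda$, and $|v'(x)|\le\Lambda(1+|x|)^{-2}$.
- The set $\Theta_{\rm dw}$ is the double-well range of Ref. [4]: $h\in[5,25]$, $\sigma\in[\sigma_0,3]$, $\alpha\in[0,0.5]$, and $g\in[0.01,0.2]$, with any cutoff $0<\sigma_0<3$. A cutoff is needed because, without a barrier, the tilt is a pure translation.

**Theorem 3.** *Fix $N\ge4$ and $0<\delta<1$, and put $\eta=(1+\sqrt{2\ln(1/\delta)})/\sqrt{N_s}$. The following bounds hold with probability at least $1-\delta$.*

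*(i) On $\Theta_\Lambda$, after a possible reflection, $\Delta$ is bounded by a function of $\eta$ that tends to zero with $\eta$, uniformly in the true system.*

*(ii) On $\Theta_{\rm dw}$, no reflection is needed, and $\Delta\le A\eta^\nu$. The constants $A,\nu>0$ do not depend on $\theta$.*

*(iii) For $\theta\in\Theta_{\rm dw}$ outside a closed set of measure zero, $\Delta\le A_\theta\,\eta$, with $A_\theta$ locally bounded.*

The rate $N_s^{-1/2}$ in (iii) is optimal. No measurement on $N_s$ copies of the state, including in-situ imaging, converges faster uniformly on a neighborhood of $\theta$, even for the one-body density. An exceptional set is also unavoidable: near $\alpha=0$, no estimator based on momentum-space images attains this rate uniformly. Both facts are proved in Sec. S6.

Theorem 3 also holds, with the same proof, for momentum-space observables read from in-situ images. In that case the data determine $\Psi$ directly, and Eq. (5) gives $V$ and $g$.

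The readout observed in Ref. [4] thus reflects an exact property of the interacting gas. It extends from a trained family to every admissible trap, and from low-order densities to the full wavefunction.

Our results concern exact ground states and ideal images. The constants in Theorem 3 depend on $N$ and are not explicit. We make no claim about computing time, or about the numerical error relative to a trained network at a given $N_s$. The events in Eq. (3) are rare, so we use them to prove uniqueness, while the estimator uses all the images. The cases $N=2,3$, finite temperature, and higher dimensions remain open.

---

# Supplementary Material

Section S1 establishes the regularity of the ground state. Sections S2 and S3 derive Eqs. (3) and (4). Sections S4, S5, and S6 prove Theorems 1, 2, and 3, respectively.

## S1. Ground state and cusp factor

In Secs. S1–S4 we translate each trap so that $x_0=0$. We write $U=\sum_iV(x_i)$ and $\mathbf 1=(1,\dots,1)$.

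The operator $H$ is defined on $L^2(\mathbb R^N)$ by its quadratic form, in which the contact terms have relative bound zero. We use the standard facts that $H$ has discrete spectrum, that $e^{-tH}$ preserves positivity, and that the ground state is unique, positive, and hence symmetric [18]. Its energy is denoted by $E$.

We remove the cusps with McGuire's factor [19], as is done for Coulomb cusps in Ref. [20]:

$$
J=\exp\Big(\frac g2\sum_{i<j}|x_i-x_j|\Big),\qquad \chi=\Psi/J,\qquad \gamma=\nabla\ln J .
$$

Here $\gamma_i=\frac g2\sum_{j\ne i}\operatorname{sgn}(x_i-x_j)$ is bounded. Moreover, $|\gamma|^2=g^2N(N^2-1)/12$ almost everywhere, and $\nabla\cdot\gamma=2g\sum_{i<j}\delta(x_i-x_j)$. Therefore $L\chi=0$, where

$$
L=J^{-1}(H-E)J=-\tfrac12\nabla^2-\gamma\cdot\nabla+U-\mathcal E,\qquad \mathcal E=E+\frac{g^2N(N^2-1)}{24}.\tag{S1}
$$

The quadratic form of $H-E$, evaluated on $Jw$, equals $\int J^2[\frac12|\nabla w|^2+(U-\mathcal E)w^2]$.

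**Lemma 1.** *The function $\chi$ is strictly positive and $C^2$. For each $0<\epsilon<\omega$, there are positive constants such that*

$$
c_\epsilon\, e^{-(\omega+\epsilon)|X|^2/2}\le\chi(X)\le C_\epsilon\, e^{-(\omega-\epsilon)|X|^2/2}.\tag{S2}
$$

*The first and second derivatives of $\chi$ are also bounded by a decaying Gaussian.*

*Proof.* The coefficients of $L$ are locally bounded. Interior $W^{2,p}$ estimates give $\chi\in C^{1,1/2}_{\rm loc}$, and the strong maximum principle gives $\chi>0$ [21]. Next,

$$
\gamma\cdot\nabla\chi=\frac g2\sum_{i<j}\operatorname{sgn}(x_i-x_j)\,(\partial_i-\partial_j)\chi .\tag{S3}
$$

By symmetry, $(\partial_i-\partial_j)\chi$ vanishes where the sign jumps. So (S3) is Hölder continuous with exponent $1/2$. Schauder estimates for $\nabla^2\chi=-2\gamma\cdot\nabla\chi+2(U-\mathcal E)\chi$ now give $\chi\in C^{2,1/2}_{\rm loc}$.

For $Z=e^{-\mu|X|^2/2}$ we have $LZ/Z=\frac12(\omega^2-\mu^2)|X|^2+O(1+|X|)$. Take $\mu=\omega-\epsilon$, and choose a ball outside which $LZ\ge0$ and $U>\mathcal E$. Choose $C_\epsilon$ so that $\chi<C_\epsilon Z$ on this ball. Testing with $w=(\chi-C_\epsilon Z)_+$ gives

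$$
\int J^2\big[\tfrac12|\nabla w|^2+(U-\mathcal E)w^2\big]\le0,
$$

so $w=0$. The lower bound follows in the same way with $\mu=\omega+\epsilon$ and $w=(c_\epsilon Z-\chi)_+$.

Finally, apply the two interior estimates on unit balls, with $(U-\mathcal E)\chi$ as a source. Their constants do not depend on the center, and $U$ and $\nabla U$ grow only polynomially. Hence the Gaussian decay of $\chi$ passes to its derivatives. ∎

## S2. Exchange interference at large momenta

### Merging two clusters

Let $F$ be a symmetric function, and let $\mathbf n=(n_1,\dots,n_m)$ be positive integers with sum $N$. We write $F_{\mathbf n}(y_1,\dots,y_m)$ for $F$ evaluated with $n_l$ atoms at $y_l$, and $\hat F_{\mathbf n}$ for its Fourier transform in $y$. A superscript $lj$ on a list means that entries $l$ and $j$ are replaced by their sum.

The next lemma is the cusp argument of Olshanii and Dunjko [14], applied to clusters.

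**Lemma 2.** *Let $F=J\phi$ with $\phi$ symmetric and $C^{1,1}_{\rm loc}$. Suppose that $\phi$, $\nabla\phi$, and the local Lipschitz constant of $\nabla\phi$ are bounded by a decaying Gaussian. Fix $\xi,u\in\mathbb R^m$ with $u\ne0$. Then*

$$
\lim_{q\to\infty}q^2\hat F_{\mathbf n}(\xi+qu)=
\begin{cases}-g\,n_ln_j\,\hat F_{\mathbf n^{lj}}(\xi^{lj}),& u=e_l-e_j,\\[2pt]
0,&u\text{ has at least three nonzero entries,}\end{cases}
$$

*where $e_l$ denotes the $l$-th unit vector.*

*Proof.* The restricted cusp factor is $\exp(\frac g2\sum_{l<j}n_ln_j|y_l-y_j|)$. So, in the sense of distributions,

$$
\partial_{y_l}^2F_{\mathbf n}=g\sum_{j\ne l}n_ln_j\,\delta(y_l-y_j)\,F_{\mathbf n}+\varrho,\qquad \varrho\in L^1(\mathbb R^m).
$$

The Fourier transform of this identity is

$$
-k_l^2\,\hat F_{\mathbf n}(k)=g\sum_{j\ne l}n_ln_j\,\hat F_{\mathbf n^{lj}}(k^{lj})+\hat\varrho(k).
$$

Choose $l$ with $u_l\neq0$ and put $k=\xi+qu$. By the Riemann–Lebesgue lemma, every term on the right tends to zero, except a term with $u^{lj}=0$, which is constant in $q$. There is exactly one such term in the first case and none in the second. ∎

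By Lemma 1, this applies both to $F=\Psi$ and to $F=(E-U)\Psi$.

### Two fast pairs

In momentum space, the Schrödinger equation reads

$$
\tfrac12|K|^2\,\hat\Psi(K)=\widehat{(E-U)\Psi}(K)-g\sum_{i<j}\hat\Psi_{2,1,\dots,1}(K^{ij}),\tag{S4}
$$

with the merged momentum listed first. Put $K=\xi+qu$ with $u=(1,-1,1,-1,0,\dots,0)$, so that $\frac12|K|^2\sim2q^2$. Multiply (S4) by $q^2$ and apply Lemma 2 to each term on the right.

The first term tends to zero, because $u$ has four nonzero entries. For the pairs $(12)$, $(34)$, $(14)$, and $(23)$, the vector $u^{ij}$ has exactly two nonzero entries, $+1$ and $-1$. For every other pair it has at least three. The pairs $(12)$ and $(34)$ give equal limits by symmetry, and so do $(14)$ and $(23)$. With $p=(\xi_5,\dots,\xi_N)$, we obtain

$$
\lim_{q\to\infty}q^4\hat\Psi(\xi+qu)=g^2\Big[\hat\Psi_{2,2,1,\dots,1}(\xi_1+\xi_2,\,\xi_3+\xi_4,\,p)+\hat\Psi_{2,2,1,\dots,1}(\xi_1+\xi_4,\,\xi_2+\xi_3,\,p)\Big].\tag{S5}
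$$

For the $K$ of the main text, set $Q=\sum_{j\ge5}q_j$. The two argument lists in (S5) are then

$$
(a+Q,\;b,\;-q_5,\dots,-q_N)\qquad\text{and}\qquad(c+Q,\;a+b-c,\;-q_5,\dots,-q_N).
$$

Now multiply by $q_5^2$ and let $q_5\to\infty$. By Lemma 2, atom 5 merges into the first cluster, and both terms acquire the same factor $-2g$. The later limits give the factors $-3g,\dots,-(N-3)g$. For $N=4$ there are no such steps. What remains is $\Psi_{N-2,2}=B$, and taking the squared modulus proves Eq. (3).

## S3. Center-of-mass reference wave

The configuration that defines $B(R,r)$ is $X=R\mathbf 1+r\mathbf d$, where

$$
\mathbf d=\tfrac1N\,(2,\dots,2,\;2-N,\;2-N),\qquad \mathbf d\cdot\mathbf 1=0,\qquad |\mathbf d|^2=\frac{2(N-2)}N .
$$

Let $\mathcal A=\sum_i(\partial_i+\omega x_i)$ be the lowering operator of the center of mass, familiar from Kohn's theorem [22]. Define $f=\mathcal A\chi/\chi$. Since $J$ is translation invariant,

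$$
\partial_R\ln B(R,r)=-N\omega R+f(R\mathbf 1+r\mathbf d).\tag{S6}
$$

**Lemma 3.** *We have $|f|\le N\|v'\|_\infty/\omega$. For each fixed $R$, $f(R\mathbf 1+r\mathbf d)\to0$ as $r\to\infty$.*

*Proof.* The drift $\gamma$ is invariant along $\mathbf 1$, and $\sum_i\gamma_i=0$. Hence $[L,\mathcal A]=-\omega\mathcal A-\sum_iv'(x_i)$. This gives, in the weak sense,

$$
(L+\omega)\,\mathcal A\chi=-\chi\sum_iv'(x_i).
$$

By Lemma 1, $J\mathcal A\chi$ lies in the form domain of $H$. We may therefore invert $L+\omega$ with the positivity-preserving semigroup $e^{-tL}=J^{-1}e^{-t(H-E)}J$:

$$
|\mathcal A\chi|\le\sum_i\int_0^\infty e^{-\omega t}\,e^{-tL}\big(|v'(x_i)|\,\chi\big)\,dt .\tag{S7}
$$

Since $e^{-tL}\chi=\chi$, the first claim follows.

For the second claim, fix $\zeta>0$. Choose $\ell$ such that $|v'|\le\zeta$ outside $[-\ell,\ell]$, and choose $T>0$ such that $\|v'\|_\infty e^{-\omega T}\le\zeta$. The times $t>T$ and the regions $|x_i|>\ell$ contribute at most $2N\zeta\chi/\omega$ to (S7). It remains to bound $e^{-tL}(1_{|x_i|\le\ell}\,\chi)$ for $t\le T$.

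Put $\kappa_t=\omega e^{-3\omega t}$, $\epsilon=\kappa_T/N^2$, and $\mu=\omega-\epsilon$. Consider

$$
Z_t=\exp\big(\lambda t-\tfrac12\mu|X|^2-\tfrac12\kappa_tx_i^2\big).
$$

Direct differentiation gives

$$
\frac{(\partial_t+L)Z_t}{Z_t}=\lambda+\tfrac12(\omega^2-\mu^2)|X|^2+\tfrac12\kappa_t(3\omega-2\mu-\kappa_t)\,x_i^2+O(1+|X|),
$$

where the remainder is uniform in $t$ and $\lambda$. The coefficient of $|X|^2$ is positive and that of $x_i^2$ is nonnegative. So the right side is nonnegative for large $\lambda$.

The function $JZ_t$ lies in the domain of $H$, so Duhamel's formula gives $e^{-tL}Z_0\le Z_t$. By the upper bound in (S2), $1_{|x_i|\le\ell}\,\chi$ is at most a constant times $Z_0$. Dividing (S7) by $\chi$ and using the lower bound in (S2), we find

$$
|f(X)|\le\frac{2N\zeta}{\omega}+C_\zeta\sum_i\exp\big(\epsilon|X|^2-\tfrac12\kappa_Tx_i^2\big).\tag{S8}
$$

Both sides are continuous, so this holds at every $X$.

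Along $X=R\mathbf 1+r\mathbf d$, we have $x_i^2/|X|^2\to d_i^2/|\mathbf d|^2\ge2/[N(N-2)]$. Since $\epsilon<\kappa_T/[N(N-2)]$, every exponential in (S8) tends to zero. As $\zeta$ was arbitrary, the claim follows. ∎

Integrating (S6) now shows that $B(R,r)/B(0,r)\to e^{-N\omega R^2/2}$ as $r\to\infty$. This ratio is bounded by $\exp(-N\omega R^2/2+N\|v'\|_\infty|R|/\omega)$. Dominated convergence proves Eq. (4).

## S4. Reconstruction of the trap from momentum-space single-shot data

We now prove Theorem 1. Tildes refer to the second system. Both functions $|\hat\Psi|$ and $|\hat{\tilde\Psi}|$ are continuous, so they agree everywhere. At $a=b=c=0$, the right side of Eq. (3) is positive exactly when the coupling is nonzero. Hence $\tilde g\ne0$.

### Relative phases

Define

$$
\beta(s,r)=|g|^{N-2}\int e^{-isR}B(R,r)\,dR,\qquad z(s,t)=\int e^{-itr}\beta(s,r)\,dr .
$$

Then $z(s,t)=|g|^{N-2}\hat B(a,b)$ with $s=a+b$ and $t=[2a-(N-2)b]/N$. Equation (3) therefore says that

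$$
|z(s,t)+z(s,t')|=|\tilde z(s,t)+\tilde z(s,t')|\qquad\text{for all real }s,t,t'.
$$

Setting $t=t'$ gives $|z|=|\tilde z|$. As in interference-based phase retrieval [2], the product $\Gamma=z(s,t)\overline{z(s,t')}$ then has the same modulus and the same real part as $\tilde\Gamma$. Thus

$$
(\tilde\Gamma-\Gamma)(\tilde\Gamma-\overline\Gamma)=0\quad\text{on }\mathbb R^3 .
$$

Both factors are real-analytic, because $B$ and $\tilde B$ have Gaussian decay. So one factor vanishes identically. Reflecting the second trap conjugates $\tilde z$, and hence $\tilde\Gamma$. After this reflection, if it is needed, we have $\tilde\Gamma=\Gamma$. Undoing the Fourier transforms in $t$ and $t'$ gives

$$
\tilde\beta(s,r)\,\overline{\tilde\beta(s,r')}=\beta(s,r)\,\overline{\beta(s,r')}\qquad\text{for all }s,r,r'.\tag{S9}
$$

### Absolute phase

At $s=0$ and $r=r'$, Eq. (S9) gives $\tilde\beta(0,r)=\beta(0,r)>0$. Divide (S9) by $\beta(0,r')$ and let $r'\to\infty$. By Eq. (4),

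$$
\tilde\beta(s,r)\,e^{-s^2/(2N\tilde\omega)}=\beta(s,r)\,e^{-s^2/(2N\omega)} .
$$

Dividing by $\beta(0,r)$ and letting $r\to\infty$ gives $\tilde\omega=\omega$. Hence $\tilde\beta=\beta$, and $\tilde B$ is a positive multiple of $B$.

### Coupling and trap

On the two-cluster configurations, $J=e^{(N-2)g|r|}$. Therefore $S(R,r)=\chi(R\mathbf 1+r\mathbf d)$, which is $C^2$.

The point $R\mathbf 1$ is fixed by all permutations. There, $\nabla\chi$ is parallel to $\mathbf 1$, so $\partial_rS(R,0)=0$. This proves the formula for $g$ in Eq. (5).

The Hessian of $\chi$ at $R\mathbf 1$ commutes with all permutations. It therefore has one eigenvalue $\lambda_\parallel$ along $\mathbf 1$, and one eigenvalue $\lambda_\perp$ on the orthogonal complement. At $r=0$,

$$
\partial_R^2S=N\lambda_\parallel,\qquad \partial_r^2S=\frac{2(N-2)}N\lambda_\perp,\qquad \nabla^2\chi=\lambda_\parallel+(N-1)\lambda_\perp .
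$$

The drift term (S3) vanishes at $R\mathbf 1$. So $L\chi=0$ reduces there to $\frac12\nabla^2\chi=[NV(R)-\mathcal E]\chi$. This is the formula for $V$ in Eq. (5), with constant $\mathcal E/N$.

Neither formula changes when $B$ is multiplied by a constant. Hence $\tilde g=g$, and $\tilde V-V$ is constant. Uniqueness of the ground state gives $\tilde\Psi=\Psi$. Restoring the translations and the possible reflection proves Theorem 1. ∎

## S5. Ambiguity of the ideal gas

We prove Theorem 2 by conjugating a factor of the Fourier transform, following the classical construction of Ref. [1]. Let

$$
\varphi_1=[(x-1)^4+6]\,e^{-x^2/2},\qquad \varphi_2=[x^4-2x^2+15]\,e^{-x^2/2}.
$$

Both functions are strictly positive. Their Fourier transforms are

$$
\hat\varphi_1=\sqrt{2\pi}\,(4-k^2+2ik)^2\,e^{-k^2/2},\qquad \hat\varphi_2=\sqrt{2\pi}\,|4-k^2+2ik|^2\,e^{-k^2/2},
$$

so $|\hat\varphi_1|=|\hat\varphi_2|$. Write $\varphi_j=p_je^{-x^2/2}$. Being positive, $\varphi_j$ is the one-particle ground state of

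$$
V_j=\frac{\varphi_j''}{2\varphi_j}=\frac{x^2-1}2-\frac{xp_j'}{p_j}+\frac{p_j''}{2p_j}.
$$

The anharmonic part is a bounded rational function, so $V_j$ is admissible. The function $\varphi_2$ is even, whereas $\varphi_1$ is not symmetric about any point. The same therefore holds for $V_2$ and $V_1$. Yet the two normalized product states have the same $P$ for every $N$.

For the second statement, recall a standard bound. If $\|\sqrt P-\sqrt{P'}\|_2=D$, the laws of $N_s$ independent samples differ by at most $\sqrt{N_s}\,D$ in total variation. Perturbation theory [23] changes each ground state by $O(|g|)$ in $L^2$. By Plancherel's theorem, $D=O(|g|)$. A test with success probability at least $2/3$ therefore needs $N_s\ge\mathrm{const}/g^2$. ∎

## S6. Regression of real-space observables from finitely many images

### Sampling error

The characteristic function of $P_\theta$ is $G_\theta$. Thus $G_{\rm data}$ is an average of $N_s$ independent unit vectors with mean $G_\theta$, and $\mathbb E\|G_{\rm data}-G_\theta\|_*^2\le1/N_s$. Replacing one image changes this norm by at most $2/N_s$. McDiarmid's inequality [24] gives $\|G_{\rm data}-G_\theta\|_*\le\eta$ with probability at least $1-\delta$. On this event, Eq. (6) and the triangle inequality yield

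$$
\|G_{\hat\theta}-G_\theta\|_*\le2\eta .\tag{S10}
$$

### Traps of arbitrary shape

Give $v$ the supremum norm. The set $\Theta_\Lambda$ is compact by the Arzelà–Ascoli theorem, since the bound on $v'$ controls the tails uniformly. The ground state depends continuously on $\theta$ [23], and so does $G_\theta$.

For $\varepsilon>0$, consider the pairs $(\theta,\theta')$ whose ground states are at least $\varepsilon$ apart, both with and without reflection. These pairs form a compact set. Fixing $x_0=0$ excludes translations, so Theorem 1 shows that $\|G_\theta-G_{\theta'}\|_*$ has no zero on this set. It therefore has a positive minimum there. Together with (S10), this proves Theorem 3(i).

### Tilted double wells

Suppose that two double wells with $h,\sigma>0$ and $\alpha\ge0$ satisfy $\tilde V(x)=V(\pm x+\tau)+\mathrm{const}$. Their polynomial parts and their decaying parts must agree separately. The barriers give $\tau=0$, $\tilde h=h$, and $\tilde\sigma=\sigma$. The polynomial parts then give $\tilde\alpha=\pm\alpha$, and hence $\tilde\alpha=\alpha$. By Theorem 1, the map $\theta=(h,\sigma,\alpha,g)\mapsto G_\theta$ is injective for $h,\sigma,g>0$ and $\alpha\ge0$.

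The quadratic form of $H$ depends analytically on $\theta$ for $\sigma>0$, and its lowest eigenvalue is simple. Hence $\Psi_\theta$ is real-analytic in $L^2$ [23], and in particular Lipschitz on $\Theta_{\rm dw}$. The function $G_\theta$ is a bounded quadratic expression in $\Psi_\theta$, so it is also real-analytic.

We use the Łojasiewicz inequality [25] in the following form. If $F_1$ and $F_2$ are real-analytic near a compact box, and every zero of $F_1$ in the box is a zero of $F_2$, then $|F_2|\le A|F_1|^\nu$ on the box for some $A,\nu>0$. Apply it on $\Theta_{\rm dw}\times\Theta_{\rm dw}$ with $F_1=\|G_\theta-G_{\theta'}\|_*^2$ and $F_2=|\theta-\theta'|^2$. With (S10), this proves Theorem 3(ii).

Next, consider the Gram determinant of the four derivatives $\partial_{\theta_j}G_\theta$, which is analytic in $\theta$. Suppose it vanished identically. On a small open set where the rank is maximal, there would then be a smooth nonzero vector field in the kernel of the derivative. Along its integral curves $G_\theta$ would be constant, contradicting injectivity. The zero set of the determinant is therefore closed and has measure zero.

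Near any other point, Taylor's theorem gives $\|G_{\theta'}-G_\theta\|_*\ge\mathrm{const}\cdot|\theta'-\theta|$. Compactness and injectivity extend this bound to all $\theta'\in\Theta_{\rm dw}$, locally uniformly in $\theta$. With (S10), this proves Theorem 3(iii). ∎

### Optimality of the rate

Vary only the tilt, and let $\rho$ be the normalized one-body density. Second-order perturbation theory gives $N\int x\,\partial_\alpha\rho\,dx=\partial_\alpha^2E<0$, so $\partial_\alpha\rho\neq0$. Two tilts that differ by $\varepsilon/\sqrt{N_s}$ thus give densities whose $L^1$ distance is of order $\varepsilon/\sqrt{N_s}$.

The trace distance between $N_s$ copies of the two states is at most $\sqrt{N_s}\,\|\Psi-\Psi'\|_2=O(\varepsilon)$. For small fixed $\varepsilon$, no measurement distinguishes them with probability $2/3$. No estimator of $\rho$ can therefore have a locally uniform error $o(N_s^{-1/2})$.

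Finally, consider $\alpha=0$. Since $\Psi_{-\alpha}(X)=\Psi_\alpha(-X)$, the transform $\hat\Psi_0$ is real and $\partial_\alpha\hat\Psi|_0$ is purely imaginary. Moreover, $\hat\Psi_0$ is analytic and hence nonzero almost everywhere. The quotient

$$
\frac{|\hat\Psi_0+\alpha\,\partial_\alpha\hat\Psi|_0|-|\hat\Psi_0|}{\alpha}
$$

thus tends to zero almost everywhere, and it is dominated by the modulus of $\partial_\alpha\hat\Psi|_0$. It follows that $\|\sqrt{P_\alpha}-\sqrt{P_0}\|_2=o(\alpha)$.

For every fixed $A$, the tilts $0$ and $A/\sqrt{N_s}$ therefore become indistinguishable from $N_s$ momentum-space images as $N_s\to\infty$. Their densities still differ by an amount of order $A/\sqrt{N_s}$. This excludes a uniform $N_s^{-1/2}$ rate near the symmetric well.
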